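\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,booktabs}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Span}{\operatorname{span}}

\title{A Short Proof of the Lifting Theorems for Sums of Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kaplan, Shpilka and Tal proved three lifting theorems that transfer deterministic identity testing and reconstruction from a class $\cC$ to sums of high powers of members of $\cC$. We give a short, self-contained proof of all three. It rests on two observations.
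\begin{itemize}
\item The summands of a univariate sum of high powers can be read off from the eigenvalues of one matrix, which is found by solving linear systems.
\item It is enough to split the sum along one line, provided that the base point of the line is kept symbolic.
\end{itemize}
The first observation replaces a search over irreducible factors. The second removes anchors, alignment and robust reconstruction sets, and makes the two reconstruction theorems cases of a single statement. The proof also lowers the exponent needed for reconstruction by a factor of $r+1$, where $r$ is the number of summands, and dispenses with the extra hitting set assumed in the individual-degree theorem.
\end{abstract}

\section{Introduction}

Suppose that we may evaluate a polynomial
\begin{equation}\label{eq:model}
P(x_1,\ldots,x_n)=\sum_{i=1}^{k}\alpha_i f_i(x_1,\ldots,x_n)^d,\qquad k\le r,
\end{equation}
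at points of our choice, and that the $f_i$ come from a class $\cC$ that we already know how to test or to learn. Polynomial identity testing (PIT) asks whether $P=0$, and reconstruction asks for the summands. Linear $f_i$ give the Waring problem, and sparse $f_i$ give depth-$4$ powering circuits. Shpilka and Tal~\cite{ST26} solved both problems for sparse $f_i$ when $d$ is large. Kaplan, Shpilka and Tal~\cite{KST26} then showed that, for large $d$, algorithms for a general class $\cC$ lift to algorithms for~\eqref{eq:model}. This paper gives a simpler proof of their lifting theorems.

\subsection{Our results}

As in~\cite{KST26}, the class $\cC$ is closed under multiplication by scalars. A representation~\eqref{eq:model} is \emph{minimal} if all $\alpha_i$ and $f_i$ are nonzero and no two $f_i$ are scalar multiples of each other. Merging and deleting terms makes any representation minimal. A set $R$ of points is an \emph{interpolating set} for $\cC$ if distinct members of $\cC$ differ somewhere on $R$. It is a \emph{reconstruction set} if, in addition, a deterministic algorithm turns the values on $R$ of any $f\in\cC$ into a circuit of the class that computes $f$.

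\begin{theorem}[Lifting theorems; formal versions in Theorems~\ref{thm:pit} and~\ref{thm:recon}]\label{thm:main}
Let \eqref{eq:model} be a minimal representation with $f_i\in\cC$, over a field whose characteristic $p$ is zero or as in Table~\ref{tab:compare}.
\begin{enumerate}
\item[(i)] \textbf{PIT.} Let $\cC$ have total degree at most $\Delta$ and an interpolating set of size $s$. If $d+1\ge(r-1)^2$, then these sums have an explicit hitting set of size at most $(s-1)\Delta d+1$.
\item[(ii)] \textbf{Total-degree reconstruction.} Let $\cC$ have total degree at most $\Delta$ and a reconstruction set of size $s$ whose algorithm takes time $T$. If $d\ge(r+1)^3\Delta$, then the representation can be recovered, up to order and scaling, deterministically and non-adaptively in time $\poly(n,r,d,\Delta,s,T,p)$.
\item[(iii)] \textbf{Individual-degree reconstruction.} Let $\cC$ have individual degree at most $\delta$ and a reconstruction set as in (ii). If $d\ge(r+1)^3r\delta$, then the same can be done in time $n^{r-1}\poly(n,r,d,\delta,s,T,p)$.
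\end{enumerate}
\end{theorem}

\begin{table}[h]
\centering
\begin{tabular}{lllll}
\toprule
& \multicolumn{2}{c}{\cite{KST26}} & \multicolumn{2}{c}{This paper}\\
& exponent & if $p>0$ & exponent & if $p>0$\\
\midrule
(i) & $d+1\ge(r-1)^2$ & $p>(r-1)d\Delta s$ & $d+1\ge(r-1)^2$ & $p>d\Delta(s-1)$ or $r\le2$\\
(ii) & $d>(r+1)^4\Delta$ & $p>2rd\Delta$ & $d\ge(r+1)^3\Delta$ & $p>2d\Delta$\\
(iii) & $d>(r+1)^4r\delta$ & $p>2r^2d\delta$ & $d\ge(r+1)^3r\delta$ & $p>2rd\delta$\\
\bottomrule
\end{tabular}
\caption{Hypotheses of the lifting theorems.}
\label{tab:compare}
\end{table}

In every row our hypotheses follow from those of~\cite{KST26}. For (iii), that paper also assumes that $\cC$ is closed under substitutions and that a hitting set for $\Sigma^2\Pi^2\cC$ is available. We use neither assumption. The applications in~\cite{KST26} can therefore invoke Theorem~\ref{thm:main} in place of the original theorems, and we do not repeat them.

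\subsection{Related work}

\paragraph{The original proof.}
The argument of~\cite{ST26,KST26} starts from the ABC theorem of Vaserstein and Wheland~\cite{VW03}. It computes a differential operator that annihilates a univariate restriction of $P$ and proves this operator unique. It then factors the leading coefficient and assembles the factors into summands by a pruned depth-first search. The outputs for many restrictions are matched at an anchor point, and robust reconstruction sets absorb the restrictions that fail. Part (iii) has a second algorithm, which carries the matching and the scaling along a chain of hybrids.

We keep three ideas from those papers. The first is the curve through the interpolating set, together with the way PIT is deduced from it. The second is the annihilating operator and its kernel. The third is the use of hybrid points and of $r-1$ distinguished variables, which \cite{KST26} obtains from a lemma of Bhargava, Saraf and Volkovich.

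\paragraph{Wronskians and differential equations.}
Garc\'ia-Marco, Koiran and Pecatte~\cite{GKP17} learned sums of affine powers by finding a small differential equation and showing that, for large exponents, each summand satisfies it. We follow their dimension count for the existence of the equation. Lemma~\ref{lem:indep} is a version of the classical Wronskian argument for Fermat-type equations; see~\cite{NS79,VW03}. We claim no novelty for it, and include its short proof so that no ABC theorem has to be quoted.

\paragraph{Eigenvalues and symbolic parameters.}
Separating components by diagonalization is familiar from Jennrich's algorithm~\cite{Har70}, from the eigenring method for differential operators~\cite{Sin96}, and from the vector-space decompositions of~\cite{GKS20}. Sorting mixed values by treating them as functions of a parameter goes back at least to~\cite{ALRS98}. The work of Bhat, Dutta, Kaplan, Shpilka and Shringi on border complexity, as described in~\cite{KST26}, also builds annihilating operators along a line with a symbolic base point. Our map $\Gamma_S$ selects coordinates in the manner of the Shpilka--Volkovich generator~\cite{SV15}, and the greedy choice of coordinates is the standard argument for Bondy's theorem~\cite{Bon72}.

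\subsection{Proof overview}

\paragraph{Univariate reconstruction.}
Let $F=\sum_i\beta_iF_i(t)^d$. The kernel of an annihilating operator gives some basis $\bh$ of $\Span\{F_i^d\}$. The basis that we want, $(F_i^d)_i$, satisfies a \emph{diagonal} system of first-order differential equations, with entries $dF_i'/F_i$ of low degree. Hence $\bh$ satisfies a conjugate system. High powers admit no linear relation with low-degree coefficients, so $\bh$ satisfies only one system of low degree, and linear algebra finds it. Its eigenvalues are the functions $dF_i'/F_i$, and they determine the $F_i^d$ up to scalars.

\paragraph{From one variable to many.}
Let $H(y)$ be a curve through the reconstruction set. We run the univariate algorithm, over a field of rational functions, on a line that specializes to $H(y)$ at $t=0$. This returns the polynomials $\alpha_if_i(H(y))^d$. Each of them determines one $f_i$, up to a scalar, on the \emph{whole} reconstruction set, so nothing has to be matched afterwards. The line serves only to tell the summands apart. For this it need only move in $r-1$ coordinates, which keeps the degree in $t$ below $r\delta$.

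\subsection{Notations and conventions}

We write $[n]=\{1,\ldots,n\}$, and $\be_j$ for the $j$-th unit vector. The parameters $r,d,\Delta,\delta,D$ are positive integers. For a field $K$, two nonzero polynomials over $K$ are \emph{associates} if their ratio lies in $K$. Primes, superscripts $(j)$ and $\partial$ denote derivatives in $t$.

The computational model is that of~\cite{KST26}. For reconstruction, $\F$ is $\Q$ or a finite field. A field with too few elements is replaced by a large enough extension. Running times omit factors polynomial in the bit length of the input coefficients and of the given points. We rely on two standard algorithms.
\begin{itemize}
\item Univariate polynomials over $\F$ can be factored deterministically in time polynomial in their size and in $p$~\cite{LLL82,Ber70}.
\item Let $\bv$ be a constant number of variables, with polynomials stored densely. Determinants and solution spaces of linear systems over $\F(\bv)$ can be computed in polynomial time, by fraction-free elimination~\cite{Bar68}.
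\end{itemize}
Counting field operations, the proofs apply equally to any other field with a univariate factoring algorithm. We have not tried to optimize the polynomials in the running times.

\subsection{Organization}

Section~\ref{sec:uni} treats one variable. Section~\ref{sec:lift} derives the three parts of Theorem~\ref{thm:main}.

\section{Reconstruction of Univariate Sums of Powers}\label{sec:uni}

This section proves the following theorem.

\begin{theorem}[Univariate reconstruction]\label{thm:uni}
Let $K=\F(\bv)$, where $\bv$ is a constant number of variables. Assume that $d\ge(r+1)^3D$, and that $p=0$ or $p>2dD$. Suppose that $F\in\F[\bv,t]$ can be written as
\[
F=\sum_{i=1}^k\beta_iF_i^d,\qquad 0\le k\le r,\qquad \beta_i\in K\setminus\{0\},
\]
with nonzero, pairwise non-associate $F_i\in K[t]$ of degree at most $D$. Given $F$, Algorithm~\ref{alg:split} returns the $k$ summands $\beta_iF_i^d$, in time polynomial in $r,d,D,p$ and the size of $F$.
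\end{theorem}

\subsection{Linear independence of high powers}

In this subsection $K$ is any field.

\begin{lemma}\label{lem:kernel}
Let $K$ have characteristic zero or greater than $N$, and let $L=\sum_{j=0}^{\rho}q_j\partial^j$ be a nonzero operator with $q_j\in K[t]$. The polynomials $h$ with $\deg h\le N$ and $Lh=0$ form a space of dimension at most $\rho$.
\end{lemma}

\begin{proof}
We may assume that $q_\rho\ne0$. Extending $K$ does not change the dimension, so we may also pick $a\in K$ with $q_\rho(a)\ne0$. If the dimension exceeds $\rho$, then some nonzero solution $h$ vanishes at $a$ to an order $m\ge\rho$. Since $m\le N$, the product $m(m-1)\cdots(m-\rho+1)$ is nonzero in $K$. So $q_\rho h^{(\rho)}$ vanishes at $a$ to order exactly $m-\rho$, while all other terms of $Lh$ vanish to a higher order. This contradicts $Lh=0$.
\end{proof}

For $g,F\in K[t]$ with $F\ne0$ and for $0\le j\le \ell\le e$, the product rule and a comparison of degrees give
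\begin{equation}\label{eq:deriv}
(gF^e)^{(j)}=G\cdot F^{e-\ell}\quad\text{for some $G\in K[t]$ with}\quad \deg G\le\deg g+\ell\deg F-j.
\end{equation}

\begin{lemma}\label{lem:indep}
Let $\eta\ge0$, let $e\ge\max\{1,\,r(\eta+r-2)\}$, and let $K$ have characteristic zero or greater than $\eta+eD$. Consider at most $r$ nonzero, pairwise non-associate polynomials $F_i\in K[t]$ of degree at most $D$. If $\sum_i g_iF_i^e=0$ with $g_i\in K[t]$ of degree at most $\eta$, then every $g_i$ is zero.
\end{lemma}

\begin{proof}
Otherwise, take a nontrivial relation of this kind with the fewest nonzero terms, say $h_1+\cdots+h_k=0$ with $h_i=g_iF_i^e$ and $2\le k\le r$. After dividing by a common factor we may assume that $\gcd(F_1,\ldots,F_k)=1$. Put $m=\max_{i\le k}\deg F_i$. Then $m\ge1$, because the $F_i$ are non-associate. By minimality, $h_1,\ldots,h_{k-1}$ are linearly independent over $K$.

For $0\le j\le k-2$, use~\eqref{eq:deriv} to write
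\[
h_i^{(j)}=G_{ji}\,F_i^{e-k+2},\qquad \deg G_{ji}\le\eta+(k-2)m-j.
\]
The $(k-1)\times k$ matrix $G$ has rank $k-1$ over $K(t)$. Indeed, a dependence among its rows would give a nonzero operator of order at most $k-2$ that annihilates $h_1,\ldots,h_{k-1}$, contrary to Lemma~\ref{lem:kernel}. The kernel of $G$ is therefore spanned by its vector of signed maximal minors.

Differentiating the relation shows that $(F_i^{e-k+2})_{i\le k}$ also lies in this kernel. The entries of this vector have no common factor, so the vector of minors is a nonzero \emph{polynomial} multiple of it. Comparing degrees, we get
\[
(e-k+2)m\le(k-1)\bigl(\eta+(k-2)m\bigr)-\tbinom{k-1}{2},
\]
that is,
\[
\bigl(e-k(k-2)\bigr)m\le(k-1)\eta-\tbinom{k-1}{2}.
\]
The left side is at least $r\eta$, which forces $\eta=0$ and $k=2$. The inequality then reads $em\le0$, which is false.
\end{proof}

\subsection{Polynomial roots}

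We will need the eigenvalues of a polynomial matrix. The usual Newton iteration reduces this task to univariate factoring.

\begin{lemma}\label{lem:roots}
Let $\bv$ be a constant number of variables. Given $\chi=\prod_{i=1}^k(Z-\mu_i)\in\F[\bv,Z]$, where the $\mu_i\in\F[\bv]$ are distinct, one can compute the $\mu_i$ deterministically in time polynomial in $p$ and the size of $\chi$.
\end{lemma}

\begin{proof}
Each $\mu_i$ has degree at most $\deg\chi$. Thus a grid of polynomial size contains a point where the $\mu_i$ take distinct values, that is, where $\chi$ is squarefree in $Z$. Find such a point, translate it to the origin, and factor $\chi(0,Z)$ to obtain the $\mu_i(0)$. Suppose that we know the sum $\mu$ of the terms of $\mu_i$ of degree less than $j$, where $j\ge1$. The degree-$j$ part of $\chi(\bv,\mu)=\prod_{l}(\mu-\mu_l)$ equals the degree-$j$ part of $\mu_i$ times the known nonzero constant $-\prod_{l\ne i}(\mu_i(0)-\mu_l(0))$. This yields $\mu_i$ one degree at a time. Every iterate is a truncation of $\mu_i$, so the bit lengths stay polynomial.
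\end{proof}

\subsection{The univariate reconstruction algorithm}

Every step of Algorithm~\ref{alg:split}, apart from the computation of eigenvalues, solves linear systems over $K$. We scale the solutions of the homogeneous systems so that they have entries in $\F[\bv]$. Degrees refer to the variable $t$.

\begin{algorithm}[h]
\caption{\textsc{Split}$(F)$}\label{alg:split}
\begin{algorithmic}[1]
\State Find a nonzero $L=\sum_{j=0}^{\rho}q_j\partial^j$ with $\deg q_j\le r^2D$ and $LF=0$, with $\rho$ as small as possible.
\State Compute a basis of $\{h\in K[t]:\deg h\le dD,\ Lh=0\}$, and write it as a column vector $\bh$.
\State Find a polynomial $q$ and a square polynomial matrix $A$, of degree at most $rD$ and not both zero, such that $q\bh'=A\bh$.
\State For each eigenvalue $\mu$ of $A$, find a nonzero $g_\mu\in K[t]$ with $\deg g_\mu\le dD$ and $qg_\mu'=\mu g_\mu$.
\State Solve $F=\sum_\mu\gamma_\mu g_\mu$ for $\gamma_\mu\in K$, and return the terms $\gamma_\mu g_\mu$.
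\end{algorithmic}
\end{algorithm}

If $F=0$, the algorithm returns the empty list at once.

\begin{proof}[Proof of Theorem~\ref{thm:uni}]
Apply Lemma~\ref{lem:indep} with $e=d-r$ and $\eta=(r^2+r)D$. Its hypotheses hold, since $d\ge(r+1)^3D\ge(r^3+r^2)D+r^2-r$ and $\eta+eD=(d+r^2)D\le2dD$. We obtain
\begin{equation}\label{eq:star}
\sum_{i=1}^k g_iF_i^{d-r}=0\ \text{ with all }\deg g_i\le(r^2+r)D
\quad\Longrightarrow\quad g_1=\cdots=g_k=0 .
\end{equation}
In particular the $F_i^d$ are linearly independent over $K$. So $F=0$ only if $k=0$, and we may assume that $k\ge1$.

\emph{Steps 1 and 2.}
An operator $L$ of order at most $k$ with $\deg q_j\le r^2D$ has $(k+1)(r^2D+1)$ coefficients. By~\eqref{eq:deriv}, $L(F_i^d)$ is $F_i^{d-k}$ times a polynomial of degree at most $r^2D+kD$. Annihilating all the $F_i^d$ thus imposes at most $k(r^2D+kD+1)$ linear conditions. This is less than the number of coefficients, because $k^2D\le r^2D$. Hence Step~1 succeeds with $\rho\le k$.

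For the operator that it finds, \eqref{eq:deriv} gives $L(F_i^d)=g_iF_i^{d-r}$ with $\deg g_i\le(r^2+r)D$. Now $LF=0$ and~\eqref{eq:star} show that $L$ annihilates every $F_i^d$. By Lemma~\ref{lem:kernel}, the space in Step~2 is exactly their span. Therefore
\[
\bh=C\bphi,\qquad\text{where }\bphi=(F_1^d,\ldots,F_k^d)^{\mathsf T}\text{ and }C\in\mathrm{GL}_k(K).
\]

\emph{Step 3.}
Let $\Lambda=\diag(dF_1'/F_1,\ldots,dF_k'/F_k)$, so that $\bphi'=\Lambda\bphi$. One solution is $q=\prod_iF_i$ and $A=C(q\Lambda)C^{-1}$. Now let $(q,A)$ be any solution, and put $B=C^{-1}AC-q\Lambda$. Then $B\bphi=0$, and row $i$ of this equation reads
\[
\sum_{j=1}^k\bigl(B_{ij}F_j^r\bigr)F_j^{d-r}=0 .
\]
Each $B_{ij}F_j^r$ is a polynomial of degree at most $2rD\le(r^2+r)D$, so \eqref{eq:star} gives $B=0$. Hence $A=C(q\Lambda)C^{-1}$. In particular $q\ne0$, since $q$ and $A$ are not both zero.

\emph{Steps 4 and 5.}
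The eigenvalues of $A$ are thus $\mu_i=dqF_i'/F_i$. The first-order operator $q\partial-\mu_i$ annihilates $F_i^d$. By Lemma~\ref{lem:kernel}, its solutions of degree at most $dD$ are precisely the $K$-multiples of $F_i^d$. It follows that the $\mu_i$ are distinct and that $g_{\mu_i}$ is an associate of $F_i^d$. By linear independence, Step~5 returns the $\beta_iF_i^d$.

\emph{Running time.}
The $\mu_i$ lie in $\F(\bv,t)$ and are roots of the monic polynomial $\det(ZI-A)\in\F[\bv,t][Z]$. So they lie in $\F[\bv,t]$, and Lemma~\ref{lem:roots} computes them. There are five steps, and each takes time polynomial in $r,d,D,p$ and the size of the data produced before it.
\end{proof}

\section{The Lifting Theorems}\label{sec:lift}

Let $R=\{\bu_1,\ldots,\bu_s\}\subseteq\F^n$ be an interpolating set for $\cC$. Choose distinct field elements $b_1,\ldots,b_s$. Let $H=(H_1,\ldots,H_n)$ be the polynomial curve of degree at most $s-1$ with $H(b_\nu)=\bu_\nu$ for all $\nu\in[s]$.

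\begin{lemma}\label{lem:curve}
If $f,g\in\cC$ are nonzero and non-associate, then $f\circ H$ and $g\circ H$ are non-associate. Moreover, $g\circ H\ne0$ for every nonzero $g\in\cC$.
\end{lemma}

\begin{proof}
A nonzero $g\in\cC$ differs from $0\in\cC$ at some $\bu\in R$, so $g\circ H\ne0$. If $f\circ H=\gamma\,(g\circ H)$, then $\gamma=f(\bu)/g(\bu)$. The two members $f$ and $\gamma g$ of $\cC$ then agree on $R$, so they are equal.
\end{proof}

\subsection{PIT for high powers}

\begin{theorem}\label{thm:pit}
Let $\cC$ have total degree at most $\Delta$, and let $d+1\ge(r-1)^2$. If $r\ge3$, assume that $p=0$ or $p>d\Delta(s-1)$. Then every nonzero $P$ of the form~\eqref{eq:model} satisfies $P(H(b))=0$ for at most $(s-1)\Delta d$ field elements $b$.
\end{theorem}

\begin{proof}
Take a minimal representation of $P$. By Lemma~\ref{lem:curve}, the $f_i\circ H$ are nonzero and pairwise non-associate, and their degrees are at most $\Delta(s-1)$. Their $d$-th powers are linearly independent. For $r\le2$ this follows from unique factorization. For $r\ge3$ it is Lemma~\ref{lem:indep} with $\eta=0$ and $e=d\ge r(r-2)$. So $P\circ H$ is a nonzero univariate polynomial of degree at most $(s-1)\Delta d$.
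\end{proof}

The images under $H$ of any $(s-1)\Delta d+1$ field elements therefore form a hitting set. This proves Theorem~\ref{thm:main}(i).

\subsection{A separating line}

Let $w,y,z$ be new variables, and let $K=\F(w,y,z)$. For $0\le j\le n$ define the hybrid point
\[
\ba_j=\bigl(H_1(y),\ldots,H_j(y),H_{j+1}(z),\ldots,H_n(z)\bigr),
\]
so that $\ba_0=H(z)$ and $\ba_n=H(y)$. Setting $z=y$ turns every $\ba_j$ into $H(y)$. Hence, by Lemma~\ref{lem:curve},
\begin{equation}\label{eq:nonzero}
f(\ba_j)\ne0\qquad\text{for every $j$ and every nonzero }f\in\cC .
\end{equation}
Choose distinct field elements $c_1,\ldots,c_n$, and let $\ell_1(w),\ldots,\ell_n(w)$ be the Lagrange basis for these nodes. For $S\subseteq[n]$ put
\[
\Gamma_S=\sum_{j=1}^n\ell_j(w)\,\ba_j\;+\;t\sum_{j\in S}\ell_j(w)\,\be_j .
\]
As a function of $t$, this is a line in $K^n$. Three properties are immediate from the definition.
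\begin{enumerate}
\item[(P1)] Only the coordinates in $S$ depend on $t$, and they have degree one in $t$.
\item[(P2)] Setting $w=c_j$, for $j\in S$, gives the axis-parallel line $\ba_j+t\be_j$.
\item[(P3)] Setting $w=c_n$ and $t=0$ gives $H(y)$.
\end{enumerate}
By (P3), $f\circ\Gamma_S\ne0$ for every nonzero $f\in\cC$.

\begin{lemma}\label{lem:separate}
Let $f_1,\ldots,f_k\in\cC$ be nonzero and pairwise non-associate, with $k\le r$. There is a set $S_0\subseteq[n]$ of size at most $r-1$ such that, for every $S\supseteq S_0$, the polynomials $f_i\circ\Gamma_S$ are pairwise non-associate in $K[t]$.
\end{lemma}

\begin{proof}
For $j\in[n]$, write $i\sim_j i'$ if $f_i(\ba_j+t\be_j)$ and $f_{i'}(\ba_j+t\be_j)$ are associates in $\F(y,z)[t]$. By~\eqref{eq:nonzero}, this is an equivalence relation on $[k]$.

The line $\ba_j+t\be_j$ passes through $\ba_j$ at $t=0$, and through $\ba_{j-1}$ at $t=H_j(z)-H_j(y)$. So $i\sim_j i'$ implies that $f_i/f_{i'}$ takes the same value at $\ba_{j-1}$ and at $\ba_j$. If this holds for every $j$, then
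\[
\frac{f_i(H(z))}{f_{i'}(H(z))}=\frac{f_i(H(y))}{f_{i'}(H(y))}.
\]
Both sides must then be constant, and Lemma~\ref{lem:curve} gives $i=i'$. Thus any two distinct indices are distinguished by some $\sim_j$.

Start with $S_0=\emptyset$, and consider the common refinement of the relations $\sim_j$ with $j\in S_0$. While some class has two elements, add to $S_0$ an index $j$ that distinguishes them. Each addition increases the number of classes, so the process stops with $|S_0|\le r-1$.

Finally, let $S\supseteq S_0$, and suppose that $f_i\circ\Gamma_S$ and $f_{i'}\circ\Gamma_S$ are associates in $K[t]$. Then all $2\times2$ minors of their two coefficient vectors vanish. These minors are polynomials in $w,y,z$, so they still vanish at $w=c_j$. By (P2), $i\sim_j i'$ for every $j\in S_0$, and so $i=i'$.
\end{proof}

\subsection{Reconstruction for high powers}

Parts (ii) and (iii) of Theorem~\ref{thm:main} differ only in which sets $S$ are tried.

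\begin{theorem}\label{thm:recon}
Let $R$ be a reconstruction set of size $s$ for $\cC$, whose algorithm takes time $T$. Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] $\cC$ has total degree at most $\Delta$. Put $D=\Delta$ and $\cS=\{[n]\}$.
\item[(b)] $\cC$ has individual degree at most $\delta$. Put $D=r\delta$, and let $\cS$ consist of all subsets of $[n]$ of size $\min\{n,r-1\}$.
\end{enumerate}
Assume that $d\ge(r+1)^3D$, and that $p=0$ or $p>2dD$. Given black-box access to $P$ with a minimal representation~\eqref{eq:model}, Algorithm~\ref{alg:recon} returns $k$ pairs $(\lambda_i,\hat f_i)$. After reordering, $\hat f_i\in\cC$ is an associate of $f_i$ and $\lambda_i\hat f_i^{\,d}=\alpha_if_i^d$. The algorithm is deterministic and non-adaptive, and it takes time $|\cS|\cdot\poly(n,r,d,D,s,T,p)$.
\end{theorem}

\begin{algorithm}[h]
\caption{\textsc{Reconstruct}$(P)$}\label{alg:recon}
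\begin{algorithmic}[1]
\State For each $S\in\cS$, interpolate $P\circ\Gamma_S\in\F[w,y,z,t]$ and run \textsc{Split} on it over $K$.
\State Keep a longest output list. Set $w=c_n$ and $t=0$ in it, to get polynomials $B_1(y),\ldots,B_k(y)$.
\State Factor each $B_i$ to find a polynomial $g_i$ such that $g_i^d$ is an associate of $B_i$.
\State For each $i$, pick $\nu\in[s]$ with $g_i(b_\nu)\ne0$ and set $\lambda_i=B_i(b_\nu)$. Obtain $\hat f_i$ by running the algorithm for $\cC$ on the values $g_i(b_1)/g_i(b_\nu),\ldots,g_i(b_s)/g_i(b_\nu)$.
\end{algorithmic}
\end{algorithm}

\begin{proof}
Fix $S\in\cS$, and let $F_i=f_i\circ\Gamma_S$. These polynomials are nonzero. By (P1), their degree in $t$ is at most $\Delta$ in case (a), and at most $|S|\delta$ in case (b). In both cases it is at most $D$.

In the sum $P\circ\Gamma_S=\sum_i\alpha_iF_i^d$, merge the terms whose $F_i$ are associates in $K[t]$, and delete those that cancel. The result satisfies the hypothesis of Theorem~\ref{thm:uni}. So \textsc{Split} returns the $k$ polynomials $\alpha_iF_i^d$ if the $F_i$ are pairwise non-associate, and it returns a shorter list otherwise. By Lemma~\ref{lem:separate}, the first case occurs for some $S\in\cS$. Hence every longest list is of the first kind, and (P3) gives, after reordering,
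\[
B_i(y)=\alpha_if_i(H(y))^d\ne0 .
\]

By unique factorization, $g_i$ is an associate of $f_i\circ H$. Since $f_i$ does not vanish on all of $R$, the index $\nu$ in Step~4 exists. The values used in that step are the values on $R$ of $f_i/f_i(\bu_\nu)$, which belongs to $\cC$. Therefore $\hat f_i=f_i/f_i(\bu_\nu)$ and $\lambda_i=\alpha_if_i(\bu_\nu)^d$, as required.

The total degree of $P$ is at most $dnD$, and the coordinates of $\Gamma_S$ have total degree at most $n+s$. So $P\circ\Gamma_S$ can be interpolated from a fixed grid of $(dnD(n+s)+1)^4$ points. These are the only queries, and they do not depend on $P$. The time bound now follows from Theorem~\ref{thm:uni}.
\end{proof}

We have $|\cS|=1$ in case (a) and $|\cS|\le n^{r-1}$ in case (b). This proves parts (ii) and (iii) of Theorem~\ref{thm:main}.

\begin{thebibliography}{ALRS98}

\bibitem[ALRS98]{ALRS98}
S.~Ar, R.~J. Lipton, R.~Rubinfeld, and M.~Sudan.
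Reconstructing algebraic functions from mixed data.
\emph{SIAM J. Comput.}, 28(2):487--510, 1998.

\bibitem[Bar68]{Bar68}
E.~H. Bareiss.
Sylvester's identity and multistep integer-preserving Gaussian elimination.
\emph{Math. Comp.}, 22:565--578, 1968.

\bibitem[Ber70]{Ber70}
E.~R. Berlekamp.
Factoring polynomials over large finite fields.
\emph{Math. Comp.}, 24:713--735, 1970.

\bibitem[Bon72]{Bon72}
J.~A. Bondy.
Induced subsets.
\emph{J. Combin. Theory Ser. B}, 12:201--202, 1972.

\bibitem[GKP17]{GKP17}
I.~Garc\'ia-Marco, P.~Koiran, and T.~Pecatte.
Reconstruction algorithms for sums of affine powers.
In \emph{ISSAC}, 2017. arXiv:1607.05420.

\bibitem[GKS20]{GKS20}
A.~Garg, N.~Kayal, and C.~Saha.
Learning sums of powers of low-degree polynomials in the non-degenerate case.
In \emph{FOCS}, 2020.

\bibitem[Har70]{Har70}
R.~A. Harshman.
Foundations of the PARAFAC procedure.
\emph{UCLA Working Papers in Phonetics}, 16:1--84, 1970.

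\bibitem[KST26]{KST26}
N.~Kaplan, A.~Shpilka, and Y.~Tal.
PIT and reconstruction for sums of powers.
arXiv:2611.07106, 2026.

\bibitem[LLL82]{LLL82}
A.~K. Lenstra, H.~W. Lenstra, Jr., and L.~Lov\'asz.
Factoring polynomials with rational coefficients.
\emph{Math. Ann.}, 261:515--534, 1982.

\bibitem[NS79]{NS79}
D.~J. Newman and M.~Slater.
Waring's problem for the ring of polynomials.
\emph{J. Number Theory}, 11(4):477--487, 1979.

\bibitem[Sin96]{Sin96}
M.~F. Singer.
Testing reducibility of linear differential operators: a group theoretic perspective.
\emph{Appl. Algebra Engrg. Comm. Comput.}, 7(2):77--104, 1996.

\bibitem[ST26]{ST26}
A.~Shpilka and Y.~Tal.
Polynomial identity testing and reconstruction for depth-4 powering circuits of high degree.
arXiv:2602.20832, 2026.

\bibitem[SV15]{SV15}
A.~Shpilka and I.~Volkovich.
Read-once polynomial identity testing.
\emph{Comput. Complexity}, 24(3):477--532, 2015.

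\bibitem[VW03]{VW03}
L.~N. Vaserstein and E.~R. Wheland.
Vanishing polynomial sums.
\emph{Comm. Algebra}, 31(2):751--772, 2003.

\end{thebibliography}

\end{document}
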